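\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{parskip}

\DeclareMathOperator{\diag}{diag}
\newcommand{\er}{\mathbb{R}}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kn}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\what}{\widehat}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
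\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Universality of the hard-edge tacnode for non-intersecting squared Bessel paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ non-intersecting squared Bessel paths with parameter $\alpha>-1$, arbitrary starting points $a_1,\ldots,a_n>0$ and a common ending point $b>0$. In a critical window around $\sqrt b=\sum_j a_j^{-1/2}$ we prove that the multi-time correlation kernel at the hard edge has a universal limit, provided only that $\max_j a_j^{-3/2}$ is negligible compared with $\sum_j a_j^{-3/2}$. The error bound is uniform in the starting points and holds up to the hard edge. The limit is a double contour integral built from the $2\times2$ Riemann-Hilbert problem for the inhomogeneous Painlev\'e~II equation with parameter $\nu=\alpha+1/2$. Starting points that are not negligible lead to a family of different limit processes. These results extend a theorem of Delvaux, which concerns a single time, a single starting point and even $n$, and they reduce his $4\times4$ kernel to a $2\times 2$ problem.
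\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

When two groups of non-intersecting paths just touch, the paths near the point of contact are described by the tacnode process \cite{AFvM,DKZ,Joh}. A single group of paths on a half-line can touch the wall at the origin in the same way. This \emph{hard-edge tacnode} was first analyzed by Delvaux \cite{Del}, for $n$ squared Bessel paths with parameter $\alpha>-1$, one starting point and one ending point. He proved that the correlation kernel at a single time converges as $n\to\infty$ through even values. The limit is given by a $4\times4$ Riemann-Hilbert problem (RH problem) related to the inhomogeneous Painlev\'e~II equation
\begin{equation}\label{PII}
q''(x)=xq(x)+2q^3(x)-\nu,\qquad \nu:=\alpha+1/2.
\end{equation}
The non-critical cases of the model are treated in \cite{DKRZ}, and large gap asymptotics for the limiting kernel are obtained in \cite{LYZ}.

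Multi-time results have since been found for special values of $\alpha$. Delvaux and Vet\H o \cite{DV} treat the same model when $\alpha$ is a non-negative integer, and they point out that their asymptotic analysis does not reach other values. Ferrari and Vet\H o \cite{FV} and Liechty and Wang \cite{LW3} study Brownian bridges with absorbing or reflecting walls, which corresponds to $\alpha=\pm1/2$. The kernels in \cite{LW3} are double integrals that involve the $2\times2$ Flaschka-Newell Lax pair \cite{FN} for $\nu=0$, a type of formula that goes back to \cite{LW1}. The paper \cite{LW3} also reduces the single-time kernel to this Lax pair for half-integer $\alpha$, and it notes that a multi-time kernel for general $\alpha$ is missing. A reduction from size $4\times4$ to size $2\times2$ for general $\alpha$ is suggested in \cite{LW2}. In all of these hard-edge results the paths have a common starting point and a common ending point.

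In this paper we obtain the multi-time limit for every real $\alpha>-1$, with no parity condition on $n$, and we show that it is \emph{universal} with respect to the starting points. These points need not coincide, need not have a limiting distribution and need not be of the same order of magnitude. The only requirement is a condition of Lindeberg type, see \eqref{lindeberg}. We also show that this condition cannot be dropped.

Let us describe the model. With $I_\alpha$ the modified Bessel function, put
\begin{equation}\label{def:II}
\II_\alpha(z):=z^{-\alpha}I_\alpha(z)=\sum_{k=0}^\infty \iota_k z^{2k},\qquad \iota_k=\frac{2^{-2k-\alpha}}{k!\,\Gamma(k+\alpha+1)}>0.
\end{equation}
This is an even entire function of exponential type. The squared Bessel process has the transition density
\begin{equation}\label{def:p}
p_t(x,y)=\frac{y^\alpha}{2t^{\alpha+1}}\,e^{-\frac{x+y}{2t}}\,\II_\alpha\Big(\frac{\sqrt{xy}}{t}\Big).
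\end{equation}
Take $n$ such processes that start at distinct points $a_j>0$ at time $0$, end at distinct points $b_k>0$ at time $1$, and are conditioned not to intersect. By the Karlin-McGregor and Eynard-Mehta theorems, their positions at any finite set of times in $(0,1)$ form a determinantal point process with kernel
\begin{equation}\label{EM}
\Kn(t_1,x;t_2,y)=-p_{t_2-t_1}(x,y)1_{t_1<t_2}+\sum_{j,k=1}^n p_{1-t_1}(x,b_k)\,(\mathcal A^{-1})_{k,j}\,p_{t_2}(a_j,y),
\end{equation}
where $\mathcal A_{j,k}=p_1(a_j,b_k)$; see \cite{EM} and \cite[Sec.~1]{DV}. As usual, coinciding starting or ending points are defined by a confluent limit. Our model has
\[
0<a_1\le a_2\le\cdots\le a_n,\qquad b_1=\cdots=b_n=b>0.
\]
By time reversal the results also apply to one starting point and arbitrary ending points.

\section{Statement of results}

Throughout, $\alpha>-1$ is fixed, $\nu=\alpha+1/2$, and powers have their principal values. We write
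\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad D(x)=\diag(e^x,e^{-x}),
\]
and $\det(\mathbf f,\mathbf g)$ is the determinant of the matrix with columns $\mathbf f,\mathbf g\in\cee^2$.

\subsection{A family of $2\times2$ Riemann-Hilbert problems}

The parameters are a number $\sigma\in\er$ and a sequence $c=(c_1,c_2,\ldots)$ with
\[
c_1\ge c_2\ge\cdots\ge0,\qquad \gamma:=1-\sum_j c_j^3\ge0.
\]
We call $c$ \emph{admissible} if $\gamma>0$ or $\sum_jc_j^2=\infty$. The basic example is $c=0$. We say that $(c,\sigma)$ is of \emph{finite type} if only finitely many $c_j$ are non-zero, $\gamma=0$ and $\sigma+\sum_jc_j>0$. Parameters of finite type will describe finitely many paths, and admissible ones will describe the limits. Define
\begin{equation}\label{def:Theta}
\Theta(z)=e^{\sigma z-\gamma z^3/3}\prod_j(1-c_jz)e^{c_jz+c_j^2z^2/2},\qquad \omega(z)=\frac{\Theta(-z)}{\Theta(z)}.
\end{equation}
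The function $\Theta$ is entire and its zeros lie in $[1,\infty)$. For $|z|<1$ we let $\theta=-\frac12\log\omega$ with $\theta(0)=0$. This is an odd analytic function.

The behavior at the origin will be prescribed by means of Bessel functions. Let
\begin{equation}\label{def:ek}
\ve(z)=\sqrt{\frac\pi2}\begin{pmatrix}\II_\alpha(z)+z\II_{\alpha+1}(z)\\ \II_\alpha(z)-z\II_{\alpha+1}(z)\end{pmatrix},\qquad
\vk(z)=\frac{z^{\alpha+1}}{\sqrt{2\pi}}\begin{pmatrix}K_\alpha(z)-K_{\alpha+1}(z)\\ K_\alpha(z)+K_{\alpha+1}(z)\end{pmatrix},
\end{equation}
with $K_\alpha$ the modified Bessel function of the second kind. Let $\Gamma_1,\ldots,\Gamma_4$ be the open rays with arguments $\pi/3$, $2\pi/3$, $4\pi/3$, $5\pi/3$, oriented away from the origin, with the $+$-side on the left. Put $\Omega_0=\{|\arg z|<\pi/3\}$, and for $k=1,2,3$ let $\Omega_k$ be the sector between $\Gamma_k$ and $\Gamma_{k+1}$. We set
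\begin{equation}\label{def:B}
B(z)=\begin{cases}
\big(z^\nu\ve(z),\ z^{-\nu}\vk(z)\big),& z\in\Omega_0,\\
\big((-z)^{-\nu}J\vk(-z),\ z^{-\nu}\vk(z)\big),& z\in\Omega_1\cup\Omega_3,\\
JB(-z)J,& z\in\Omega_2.
\end{cases}
\end{equation}

\begin{rhp}\label{rhp:Y}
Find a $2\times2$ matrix function $Y$ with the following properties.
\begin{itemize}
\item[(1)] $Y$ is analytic in each $\Omega_k$ and has continuous boundary values on the rays.
\item[(2)] $Y_+=Y_-V_k$ on $\Gamma_k$, where
\begin{align*}
V_1&=\begin{pmatrix}1&0\\-e^{\nu\pi i}\omega&1\end{pmatrix},&
V_2&=\begin{pmatrix}1&e^{-\nu\pi i}\omega^{-1}\\0&1\end{pmatrix},\\
V_3&=\begin{pmatrix}1&-e^{\nu\pi i}\omega^{-1}\\0&1\end{pmatrix},&
V_4&=\begin{pmatrix}1&0\\e^{-\nu\pi i}\omega&1\end{pmatrix}.
\end{align*}
\item[(3)] $Y(z)=I+O(1/z)$ uniformly as $z\to\infty$.
\item[(4)] $E(z):=Y(z)D(\theta(z))B(z)^{-1}$ extends analytically to the disk $|z|<1$.
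\end{itemize}
\end{rhp}

\begin{theorem}\label{thm:exist} (Solvability).
If $c$ is admissible and $\sigma\in\er$, or if $(c,\sigma)$ is of finite type, then RH problem~\ref{rhp:Y} has exactly one solution. For $c=0$ it is
\begin{equation}\label{Y:Psi}
Y(z)=\Psi_\nu\big(2^{-2/3}iz;\,2^{2/3}\sigma\big)\,D(z^3/3-\sigma z),
\end{equation}
where $\Psi_\nu(\zeta;s)$ solves the Flaschka-Newell RH problem for the Hastings-McLeod solution of \eqref{PII}, in the form stated in \cite[Sec.~2.1]{CKV}.
\end{theorem}

For $c=0$ the solvability is due to Claeys, Kuijlaars and Vanlessen \cite{CKV}.

Let $\vy=(y_1,y_2)^T$ be the second column of $Y$. It is analytic for $|\arg z|<2\pi/3$. Put
\begin{equation}\label{def:H}
H(w,z)=\frac{\det(J\vy(w),\vy(z))}{z+w}+\frac{\det(\vy(w),\vy(z))}{z-w}.
\end{equation}
We use the two contours
\[
\CC_1=\partial\{|w|>\tfrac14,\ |\arg w|<\tfrac{3\pi}{10}\},\qquad
\CC_2=\partial\{|z|>\tfrac12,\ |\arg z|<\tfrac{\pi}{5}\},
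\]
oriented from the lower to the upper half plane. They lie in $\Omega_0$ at a positive distance from each other, and the zeros of $\Theta$ are to the right of both. For $u,v>0$ we define
\begin{multline}\label{def:KK}
\KK_{c,\sigma}(\tau_1,u;\tau_2,v)=-p_{\tau_2-\tau_1}(u,v)1_{\tau_1<\tau_2}\\
+\frac{\pi v^\alpha}{(2\pi i)^2}\int_{\CC_1}\!\ud w\int_{\CC_2}\!\ud z\;w^\nu z^\nu\,\II_\alpha(w\sqrt u)\,\II_\alpha(z\sqrt v)\,
\frac{e^{-\tau_1w^2/2}\,\Theta(-w)}{e^{-\tau_2z^2/2}\,\Theta(z)}\,H(w,z).
\end{multline}
The integral converges absolutely for all real $\tau_1,\tau_2$ in the admissible case, by \eqref{decay} below, and for $\tau_1,\tau_2<\sum_jc_j^2$ in the case of finite type. We call $\KK_{0,\sigma}$ the \emph{extended hard-edge tacnode kernel}. For this kernel $\vy$ is given by \eqref{Y:Psi} and
\[
\Theta(-w)/\Theta(z)=e^{(w^3+z^3)/3-\sigma(w+z)}.
\]

\subsection{Critical asymptotics for arbitrary starting points}

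To the points $a_1,\ldots,a_n,b$ we attach the parameters
\begin{equation}\label{params}
\ell=\Big(\sum_{j=1}^na_j^{-3/2}\Big)^{1/3},\qquad c_j=\frac1{\ell\sqrt{a_j}},\qquad \sigma=\frac1\ell\Big(\sqrt b-\sum_{j=1}^na_j^{-1/2}\Big),
\end{equation}
with $c_j=0$ for $j>n$. They are of finite type. We rescale the paths $X_j(t)$ by
\begin{equation}\label{scaling}
\what X_j(\tau)=\frac{X_j(t(\tau))}{\ell^2t(\tau)^2},\qquad t(\tau)=\Big(1+\sum_{j=1}^na_j^{-1}-\ell^2\tau\Big)^{-1},\qquad \tau<\sum_jc_j^2.
\end{equation}
With $t_i=t(\tau_i)$ and $h(t,u)=t^{\alpha+1}e^{-\ell^2tu/2}$, a correlation kernel for the rescaled paths is
\begin{equation}\label{def:Khat}
\what\Kn(\tau_1,u;\tau_2,v)=\ell^2t_2^2\,\frac{h(t_1,u)}{h(t_2,v)}\,\Kn\big(t_1,\ell^2t_1^2u;\,t_2,\ell^2t_2^2v\big).
\end{equation}
The conjugation by $h$ cancels in all correlation functions.

\begin{theorem}\label{thm:finite} (The kernel for finite $n$).
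For all $n\ge1$ and $a_1,\ldots,a_n,b>0$ we have $\what\Kn=\KK_{c,\sigma}$, with $c$ and $\sigma$ as in \eqref{params}.
\end{theorem}

The distance to the universal limit is measured by
\begin{equation}\label{def:eps}
\eps:=\sum_jc_j^4=\frac{\sum_ja_j^{-2}}{\big(\sum_ja_j^{-3/2}\big)^{4/3}}.
\end{equation}
Since $\sum_j c_j^3=1$, we have $c_1^4\le\eps\le c_1$ and $\sum_jc_j^2\ge1/\eps$. For a sequence of configurations, we say that the rescaled paths \emph{converge to the process with kernel} $\KK$ if, for every finite set $\mathcal T\subset\er$, the point process $\{(\tau,\what X_j(\tau)):\tau\in\mathcal T,\ j\le n\}$ on $\mathcal T\times[0,\infty)$ converges in distribution to the determinantal process with that kernel. The following is the main result of the paper.

\begin{theorem}\label{thm:main} (Universality).
For every $A>0$ there are $\eps_0,C>0$, depending only on $A$ and $\alpha$, with the following property. For all $n$ and all $a_1,\ldots,a_n,b>0$ such that $|\sigma|\le A$ and $\eps\le\eps_0$, we have
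\begin{equation}\label{main:bound}
\big|\what\Kn(\tau_1,u;\tau_2,v)-\KK_{0,\sigma}(\tau_1,u;\tau_2,v)\big|\le C\,\eps\,v^\alpha
\end{equation}
for $|\tau_1|,|\tau_2|\le A$ and $0<u,v\le A$. If the points depend on $n$ in such a way that $\sigma\to\sigma_\infty\in\er$ and
\begin{equation}\label{lindeberg}
\frac{\max_ja_j^{-3/2}}{\sum_ja_j^{-3/2}}\to0,
\end{equation}
then the rescaled paths converge to the process with kernel $\KK_{0,\sigma_\infty}$.
\end{theorem}

For instance, suppose that all $a_j/n$ lie in a fixed compact subset of $(0,\infty)$. Then $\eps$ and $\ell^2$ are of order $n^{-1/3}$, and \eqref{scaling} is asymptotically a linear scaling around the critical time $t(0)$.

The next theorem deals with starting points that violate \eqref{lindeberg}.

\begin{theorem}\label{thm:outliers} (Outliers).
Let $c$ be admissible and $\sigma\in\er$.
\begin{itemize}
\item[(a)] Consider a sequence of configurations whose parameters \eqref{params} satisfy $\sigma^{(n)}\to\sigma$ and $c_j^{(n)}\to c_j$ for each $j$. Then $v^{-\alpha}(\what\Kn-\KK_{c,\sigma})\to0$ uniformly for bounded $\tau_1,\tau_2,u,v$, and the rescaled paths converge to the process with kernel $\KK_{c,\sigma}$. Such a sequence of configurations exists.
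\item[(b)] Let $\varrho(\tau)=\lim_{u\downarrow0}u^{-\alpha}\KK_{c,\sigma}(\tau,u;\tau,u)$ and let $\tau\to-\infty$. If $c=0$, then $\varrho(\tau)=O(e^{-A|\tau|})$ for every $A>0$. If $c_1=\cdots=c_m>c_{m+1}$, then for some $C>0$,
\begin{equation}\label{rho:asy}
\varrho(\tau)\sim C\,|\tau|^{m-\alpha-2}\exp\Big(-\frac{|\tau|}{2c_1^2}\Big).
\end{equation}
\end{itemize}
In particular, the limit in (a) is a hard-edge tacnode process if and only if \eqref{lindeberg} holds.
\end{theorem}

These limits are analogues of the Airy processes with wanderers \cite{AFvM2,Dim}.

\begin{remark} (An example).
Take $a_j=j^p$ and choose $b$ so that $\sigma$ is constant. For $0\le p\le2/3$ the limit is the hard-edge tacnode process. For $2/3<p\le1$ it is the different process with $\gamma=0$ and $c_j$ proportional to $j^{-p/2}$.
\end{remark}

Finally we return to the setting of \cite{Del}. There the transition density is $p_{Tt/(2n)}$, all paths go from $\mathsf a$ to $\mathsf b$ with $\mathsf a\mathsf b=1/4$, and
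\[
t=\frac{\sqrt{\mathsf a}}{\sqrt{\mathsf a}+\sqrt{\mathsf b}}+\mathsf Kn^{-1/3},\qquad T=1+\mathsf Ln^{-2/3},\qquad \mathsf K,\mathsf L\in\er.
\]
Let $K_n$ be the kernel at time $t$ used in \cite{Del}, and put $\kappa=2(\sqrt{\mathsf a}+\sqrt{\mathsf b})$, $\tau^*=-\mathsf K\kappa^2/4$ and $s^*=((\tau^*)^2-\mathsf L)/2$. The main theorem of \cite{Del} states that, for fixed $u,v>0$ and along even $n$,
\begin{equation}\label{Delvaux}
\lim_{n\to\infty}\frac1{\kappa^2n^{4/3}}K_n\Big(\frac u{\kappa^2n^{4/3}},\frac v{\kappa^2n^{4/3}}\Big)=(u/v)^{\alpha/2}K^{tacnode}(u,v;s^*,\tau^*,\alpha),
\end{equation}
where $K^{tacnode}$ is the kernel defined there by the $4\times4$ RH problem.

\begin{corollary}\label{cor:Delvaux} (Odd $n$ and reduction to size $2\times2$).
The limit \eqref{Delvaux} holds along all integers $n$. Moreover, for all $s^*,\tau^*\in\er$,
\begin{equation}\label{reduction}
K^{tacnode}(u,v;s^*,\tau^*,\alpha)=(v/u)^{\alpha/2}\,\KK_{0,\,2s^*-(\tau^*)^2}(-2\tau^*,v;-2\tau^*,u).
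\end{equation}
\end{corollary}

The first statement confirms an expectation expressed in \cite{Del}. The second gives, at the level of the kernel, the reduction suggested in \cite{LW2}.

\subsection{About the proof}

Inverting the matrix $\mathcal A$ in \eqref{EM} amounts to interpolation by Bessel functions at the starting points. We solve this interpolation problem by multiplying $B$ with a polynomial matrix. The resulting RH problem has size $2\times2$ for any number of distinct starting points, and these points enter only through the scalar function $\omega$. The jump matrices then converge as they stand, so that no $g$-functions are needed.

Several ingredients have appeared before. Multiplication by a polynomial matrix is a Schlesinger transformation. Bertola and Cafasso \cite{BC} used such transformations of the Airy RH problem to pass from the Kontsevich integral to the Painlev\'e~I hierarchy. Bertola and Ruzza \cite{BR} applied them to the Bessel RH problem in their study of the Br\'ezin-Gross-Witten tau function. Our critical condition $\sigma=0$ corresponds to the phase transition of that matrix model \cite{BG}. For equal starting points the confluent determinant of $\mathcal A$ is a Toeplitz determinant, whose Painlev\'e~II asymptotics are due to Chen, Xu and Zhao \cite{CXZ}. The change of variables \eqref{scaling} is the classical time inversion \cite{Wat}, and our vanishing lemma follows the method of \cite{CKV,Zhou}.

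\subsection*{Outline of the paper}

Section~\ref{sec:finite} solves RH problem~\ref{rhp:Y} for parameters of finite type and proves Theorem~\ref{thm:finite}. Section~\ref{sec:exist} shows that the solution depends continuously on the parameters and deduces Theorem~\ref{thm:exist}. Theorem~\ref{thm:outliers} is proved in Section~\ref{sec:outliers}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:Delvaux} in Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

\subsection{The Bessel matrix and uniqueness}

Clearly $\ve(-z)=J\ve(z)$. The Wronskian relation $I_\alpha K_{\alpha+1}+I_{\alpha+1}K_\alpha=1/z$ and the continuation formula $K_\lambda(ze^{\mp\pi i})=e^{\pm\lambda\pi i}K_\lambda(z)\pm\pi iI_\lambda(z)$, see \cite[10.28.2, 10.34.2]{DLMF}, give
\begin{gather}
\det(\ve(z),\vk(z))=1,\label{wronskian}\\
\vk(z)+J\vk(-z)=z^\nu(-z)^\nu\,\ve(z),\qquad z\notin\er.\label{connection}
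\end{gather}
For $\pm\Im z>0$ the last relation can be written as
\[
z^\nu\ve(z)=(-z)^{-\nu}J\vk(-z)+e^{\pm\nu\pi i}z^{-\nu}\vk(z).
\]
Hence $\det B=1$, $B(-z)=JB(z)J$, and $B$ has the jumps $V_k$ with $\omega$ replaced by $1$. The standard expansions of $K_\lambda$ at infinity and at zero yield
\begin{gather}
B(z)=(I+O(1/z))D(z),\qquad z\to\infty,\label{B:infty}\\
\vk(z)=O(1+|z|^{2\nu}),\qquad B(z)=O(|z|^{-|\nu|}),\qquad z\to0.\label{B:zero}
\end{gather}
By the differentiation formulas \cite[10.29.2]{DLMF}, we have for $\beta>0$ that
\[
\frac{\partial}{\partial\beta}B(\beta z)=\Big(z\diag(1,-1)+\frac\nu\beta J\Big)B(\beta z).
\]
The coefficient matrix is entire in $z$. Integrating from $\beta=1$, we find that
\begin{equation}\label{B:entire}
B(\beta z)B(z)^{-1}\ \text{ is an entire function of $z$.}
\end{equation}

If $Y$ solves RH problem~\ref{rhp:Y}, then $\det Y$ has no jumps, equals $\det E$ near $0$ and tends to $1$ at infinity. So $\det Y=1$. For a second solution $\widetilde Y$, the matrix $\widetilde YY^{-1}$ is entire for the same reasons, and so it equals $I$. The solution is therefore unique. Since $JY(-z)J$ is also a solution,
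\begin{equation}\label{symmetry}
Y(-z)=JY(z)J,\qquad E(-z)=JE(z)J.
\end{equation}

\subsection{An interpolation problem}

In the rest of this section $(c,\sigma)$ is of finite type, with $c_n>0=c_{n+1}$. We put
\[
\beta=\sigma+\sum_jc_j,\qquad S=\sum_jc_j^2,\qquad Q(z)=\prod_{j=1}^n(1-c_jz),\qquad \Pi(z)=Q(z)Q(-z),
\]
so that
\begin{equation}\label{Theta:finite}
\Theta(z)=e^{\beta z+Sz^2/2}Q(z).
\end{equation}
Let $\VV$ be the space of functions $\mathbf q(z)\ve(\beta z)$, where $\mathbf q$ is a row vector of two polynomials of degree at most $n-1$. It is invariant under $z\mapsto-z$.

\begin{lemma}\label{lemma:V}
The $2n$ functions
\[
\phi_k(z)=z^{2k}\II_{\alpha+k}(\beta z),\qquad \chi_k(z)=z^{2k+1}\II_{\alpha+k+1}(\beta z),\qquad 0\le k\le n-1,
\]
form a basis of $\VV$. For every entire function $F$ there is exactly one $G\in\VV$ such that $(G-F)/\Pi$ is entire.
\end{lemma}

\begin{proof}
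The recurrence $x^2\II_{\lambda+1}(x)=\II_{\lambda-1}(x)-2\lambda\II_\lambda(x)$ gives
\[
\phi_{k+1}=z\chi_k,\qquad \beta^2\chi_{k+1}=z\phi_k-2(\alpha+k+1)\chi_k.
\]
By induction the $2n$ functions belong to $\VV$. They vanish at $0$ to different orders, and $\dim\VV\le2n$. So they form a basis.

By \eqref{def:II} and the Cauchy-Binet formula, for $x,y\in[0,\infty)^n$,
\begin{equation}\label{schur}
\frac{\det\big(\II_\alpha(\sqrt{x_jy_k})\big)_{j,k=1}^n}{\prod_{j<k}(x_k-x_j)(y_k-y_j)}=\sum_\lambda s_\lambda(x)s_\lambda(y)\prod_{j=1}^n\iota_{\lambda_j+n-j}\ \ge\ \prod_{j=0}^{n-1}\iota_j>0.
\end{equation}
Here $\lambda$ runs over the partitions with at most $n$ parts, the $s_\lambda$ are the Schur polynomials, and the left-hand side is extended by continuity. Take $y_k=\beta^2$ and $x_j=c_j^{-2}$, and note that $\partial_y^k\II_\alpha(\sqrt{xy})=(x/2)^k\II_{\alpha+k}(\sqrt{xy})$. Then \eqref{schur} says that no non-trivial combination of the $\phi_k$ is divisible by $\Pi$. The same holds for the $\chi_k$, by \eqref{schur} with $\alpha+1$ in place of $\alpha$. If an element of $\VV$ is divisible by $\Pi$, then so are its even and odd parts, and hence it is zero. The lemma follows since $\dim\VV=\deg\Pi$.
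\end{proof}

We apply the lemma to each row. It shows that there is a unique polynomial matrix $P$ such that $P(z)-\diag(Q(z),Q(-z))$ has degree at most $n-1$ and
\begin{equation}\label{P:div}
P(z)\ve(\beta z)/\Pi(z)\ \text{ is entire.}
\end{equation}
Uniqueness gives $P(-z)=JP(z)J$. Put $\vd(z)=P(z)\vk(\beta z)$. By \eqref{wronskian} and \eqref{P:div}, the even polynomial $\det P$ is divisible by $Q$, and so by $\Pi$. Comparing leading coefficients we get
\begin{equation}\label{detP}
\det P(z)=\det\big(P(z)\ve(\beta z),\vd(z)\big)=\Pi(z).
\end{equation}

\begin{proposition}\label{prop:finite}
For parameters of finite type, RH problem~\ref{rhp:Y} is solved by
\[
Y(z)=P(z)B(\beta z)\diag\Big(\frac{e^{-\beta z}}{Q(z)},\frac{e^{\beta z}}{Q(-z)}\Big).
\]
In particular,
\begin{equation}\label{d:y}
\vd(z)=(\beta z)^\nu e^{-\beta z}Q(-z)\,\vy(z),\qquad |\arg z|<2\pi/3.
\end{equation}
\end{proposition}

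\begin{proof}
The poles of the first column at the points $1/c_j\in\Omega_0$ are removable by \eqref{P:div}. By symmetry, so are the poles of the second column at the points $-1/c_j$. The jumps follow from those of $B$, because $\omega(z)=e^{-2\beta z}Q(-z)/Q(z)$. Condition (3) follows from \eqref{B:infty} and the form of $P$. Finally, $E(z)=\Pi(z)^{-1/2}P(z)B(\beta z)B(z)^{-1}$ is analytic for $|z|<1$ by \eqref{B:entire}.
\end{proof}

Let $\CC$ be a counterclockwise simple closed contour that lies to the right of $\CC_2$ and surrounds $1/c_1,\ldots,1/c_n$.

\begin{lemma}\label{lemma:interp}
Let $F$ be even and entire. Then the function $G$ of Lemma~\ref{lemma:V} is $G(w)=G_0(w)+G_0(-w)$, where for $w$ outside $\CC$,
\begin{equation}\label{def:G0}
G_0(w)=\frac1{2\pi i}\oint_\CC\frac{\det\big(P(w)\ve(\beta w),\vd(z)\big)}{w-z}\,\frac{F(z)}{\Pi(z)}\ud z.
\end{equation}
\end{lemma}

\begin{proof}
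By \eqref{detP}, the determinant in \eqref{def:G0} equals
\[
\det\big((P(w)-P(z))\ve(\beta w),\vd(z)\big)+\Pi(z)\det\big(\ve(\beta w),\vk(\beta z)\big).
\]
The second term contributes zero by Cauchy's theorem. As $(P(w)-P(z))/(w-z)$ is a polynomial in $w$ of degree at most $n-1$, the function $G_0$ extends to an element of $\VV$. By \eqref{P:div} and \eqref{def:G0}, $G_0/\Pi$ is analytic outside $\CC$.

For $w$ inside $\CC$, the right-hand side of \eqref{def:G0} equals $G_0(w)-F(w)$, because the residue at $z=w$ is $-F(w)$ by \eqref{detP}. Using \eqref{P:div} again, we see that $(G_0-F)/\Pi$ is analytic inside $\CC$. It follows that $(G_0(w)+G_0(-w)-F(w))/\Pi(w)$ is entire.
\end{proof}

\subsection{The double integral formula}

Now let $(c,\sigma)$ be given by \eqref{params}, so that $\beta=\sqrt b/\ell$. Put
\[
x=\ell^2t_1^2u,\qquad y=\ell^2t_2^2v,\qquad \vartheta_i=\frac{1-t_i}{\ell^2t_i}=S-\tau_i>0,
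\]
and
\[
f(w)=e^{\vartheta_1w^2/2}\II_\alpha(w\sqrt u),\qquad F(z)=e^{-\vartheta_2z^2/2}\II_\alpha(z\sqrt v).
\]
We have $t_2-t_1=\ell^2t_1t_2(\tau_2-\tau_1)$. Substitution in \eqref{def:p} gives, for $\tau_1<\tau_2$,
\[
\ell^2t_2^2\,\frac{h(t_1,u)}{h(t_2,v)}\,p_{t_2-t_1}(x,y)=p_{\tau_2-\tau_1}(u,v).
\]
This accounts for the first term in \eqref{def:KK}. Let $\mathcal L$ denote the contribution of the double sum in \eqref{EM} to $\what\Kn$.

Keep $\ell,t_1,t_2$ fixed, and for the moment perturb the starting and ending points so that they are distinct. With $z_j=\ell\sqrt{a_j}$ and $\beta_k=\sqrt{b_k}/\ell$, formula \eqref{def:p} gives
\begin{align*}
\mathcal A_{j,k}&=e^{-a_j/2}\;\II_\alpha(\beta_kz_j)\;\tfrac12b_k^\alpha e^{-b_k/2},\\
\frac{\ell^2t_2^2}{h(t_2,v)}\,e^{a_j/2}p_{t_2}(a_j,y)&=\tfrac12v^\alpha\,\ell^{2\alpha+2}F(z_j),\\
h(t_1,u)\,2b_k^{-\alpha}e^{b_k/2}p_{1-t_1}(x,b_k)&=(\ell^2\vartheta_1)^{-\alpha-1}e^{-\frac{u+\beta_k^2}{2\vartheta_1}}\II_\alpha\Big(\frac{\beta_k\sqrt u}{\vartheta_1}\Big)\\
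&=\ell^{-2\alpha-2}\int_0^\infty f(ir)\,\II_\alpha(i\beta_kr)\,r^{2\nu}\ud r.
\end{align*}
The last equality is Weber's integral \cite[10.22.67]{DLMF}, which is valid for $\alpha>-1$. Therefore
\begin{equation}\label{L:G}
\mathcal L=\frac{v^\alpha}2\int_0^\infty f(ir)\,G(ir)\,r^{2\nu}\ud r,
\end{equation}
where $G(z)$ is the linear combination of the functions $\II_\alpha(\beta_kz)$ that agrees with $F$ at $z_1,\ldots,z_n$.

To remove the perturbation, write the linear system for $G$ in terms of divided differences in the variables $z_j^2$ and $\beta_k^2$. Its determinant is then the left-hand side of \eqref{schur}, so its solution converges. The divided differences of $\II_\alpha(i\beta_kr)$ are bounded by a fixed polynomial in $r$, while $f(ir)$ has Gaussian decay. By dominated convergence the confluent limit exists, and it is given by \eqref{L:G} with $G$ as in Lemma~\ref{lemma:V}.

By Lemma~\ref{lemma:interp} we obtain
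\[
\mathcal L=\frac{v^\alpha}{2i}\int_{i\er}f(w)\,G_0(w)\,|w|^{2\nu}\ud w.
\]
On the imaginary axis, \eqref{connection} and the symmetry of $P$ give
\[
|\beta w|^{2\nu}P(w)\ve(\beta w)=\vd(w)+J\vd(-w).
\]
Both terms are integrable at $w=0$ by \eqref{B:zero}. We insert this in \eqref{def:G0} and replace $w$ by $-w$ in the second term. The result is
\[
\mathcal L=-\frac{\pi v^\alpha\beta^{-2\nu}}{(2\pi i)^2}\int_{i\er}\!\ud w\oint_\CC\!\ud z\;f(w)\frac{F(z)}{\Pi(z)}\left[\frac{\det(J\vd(w),\vd(z))}{z+w}+\frac{\det(\vd(w),\vd(z))}{z-w}\right].
\]
The vector $\vd$ is analytic and of at most exponential growth in the right half plane. The function $f$ has Gaussian decay for $3\pi/10\le|\arg w|\le\pi/2$, and $F$ has Gaussian decay for $|\arg z|\le\pi/5$. So we may deform $i\er$ into $\CC_1$, and then $\CC$ into $\CC_2$ with reversed orientation, which removes the minus sign. Finally we substitute \eqref{d:y} and use that, by \eqref{Theta:finite},
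\begin{align*}
f(w)e^{-\beta w}Q(-w)&=\II_\alpha(w\sqrt u)\,e^{-\tau_1w^2/2}\,\Theta(-w),\\
F(z)e^{-\beta z}Q(-z)/\Pi(z)&=\II_\alpha(z\sqrt v)\,e^{\tau_2z^2/2}/\Theta(z).
\end{align*}
This gives the second term in \eqref{def:KK} and proves Theorem~\ref{thm:finite}. \qed

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

\subsection{Estimates for $\Theta$ and $\omega$}

To any parameter sequence $c$ we associate the probability measure $\mu=\gamma\delta_0+\sum_jc_j^3\delta_{c_j}$ on $[0,1]$. Logarithmic differentiation of \eqref{def:Theta} shows that
\begin{equation}\label{logTheta}
\log\Theta(z)=\sigma z-\int_0^z\!\int\frac{\zeta^2}{1-x\zeta}\ud\mu(x)\ud\zeta,\qquad z\in\cee\setminus[1,\infty).
\end{equation}
Define
\[
\Lambda(r)=\int\frac r{1+xr}\ud\mu(x),\qquad r>0.
\]
Then $\Lambda(r)$ is increasing and $\Lambda(r)/r$ is non-increasing. Since $\Lambda(\infty)=\int x^{-1}\ud\mu(x)$, the sequence $c$ is admissible exactly when $\Lambda(\infty)=\infty$. We keep the notation $\eps=\sum_jc_j^4=\int x\ud\mu(x)$.

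\begin{lemma}\label{lemma:est}
For all parameters $(c,\sigma)$ the following hold.
\begin{itemize}
\item[(a)] For $r>0$, both $|\Theta(re^{\pm\pi i/5})|^{-1}$ and $|\Theta(-re^{\pm3\pi i/10})|$ are at most $\exp\big(|\sigma|r-r^2\Lambda(r)/10\big)$.
\item[(b)] If $\pi/4\le|\arg z|\le\pi/2$, then $|\omega(z)|\le\exp\big(2(|\sigma|-\Lambda(|z|)^2/3)\,\Re z\big)$.
\item[(c)] If $|z|\le1/2$ or $|\arg z|\ge\pi/5$, then $|\log\Theta(z)-\sigma z+z^3/3|\le\eps|z|^4/2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z=re^{i\varphi}$, \eqref{logTheta} gives
\[
\log|\Theta(z)|-\sigma\Re z=-\int_0^r\!\int\rho^2\,\frac{\cos3\varphi-x\rho\cos2\varphi}{|1-x\rho e^{i\varphi}|^2}\ud\mu(x)\ud\rho.
\]
The denominator is at most $(1+x\rho)^2$. Let $\eta=\cos(2\pi/5)>3/10$. The numerator equals $-\eta(1+x\rho)$ for $\varphi=\pm\pi/5$, and it is at least $\eta(1+x\rho)$ for $\varphi=\pm7\pi/10$. Since $\Lambda(\rho)\ge\rho\Lambda(r)/r$ for $\rho\le r$, we have $\eta\int_0^r\rho\Lambda(\rho)\ud\rho\ge r^2\Lambda(r)/10$. This proves (a).

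In the same way,
\[
\log|\omega(z)|+2\sigma\Re z=2\int_0^r\!\int\rho^2\,\frac{\cos3\varphi-x^2\rho^2\cos\varphi}{|1-x^2\rho^2e^{2i\varphi}|^2}\ud\mu(x)\ud\rho.
\]
In the range of (b) we have $\cos3\varphi\le-\cos\varphi\le0$. By Jensen's inequality the inner integral is then at most
\[
-\cos\varphi\int\frac{\rho^2}{1+x^2\rho^2}\ud\mu(x)\le-\Lambda(\rho)^2\cos\varphi.
\]
Part (b) follows from $\int_0^r\Lambda(\rho)^2\ud\rho\ge r\Lambda(r)^2/3$.

In the range of (c) we have $|1-x\zeta|\ge1/2$ for $\zeta\in[0,z]$ and $x\in[0,1]$. The integrand in \eqref{logTheta} therefore differs from $\zeta^2$ by at most $2x|\zeta|^3$.
\end{proof}

From now on we consider a sequence of parameters such that
\begin{equation}\label{conv}
\sigma^{(n)}\to\sigma,\qquad c_j^{(n)}\to c_j\ \text{ for each $j$},\qquad c\ \text{ admissible}.
\end{equation}
A subscript $n$ marks the objects that belong to $(c^{(n)},\sigma^{(n)})$. Since $c_j^{(n)}\le j^{-1/3}$, the moments $\sum_j(c_j^{(n)})^{3+k}$, $k\ge1$, of $\mu_n$ converge to those of $\mu$. Hence $\mu_n\to\mu$ weakly, $\Lambda_n\to\Lambda$ pointwise, and $\log\Theta_n\to\log\Theta$ locally uniformly in $\cee\setminus[1,\infty)$.

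Given $M>0$, choose $r_0$ with $\Lambda(r_0)>M$. For large $n$, monotonicity gives $\Lambda_n(r)>M$ for all $r\ge r_0$. So Lemma~\ref{lemma:est} shows that for every $A>0$ there are $C$ and $n_0$ such that, for $n\ge n_0$,
\begin{equation}\label{decay}
\begin{aligned}
|\Theta_n(-w)|&\le Ce^{-A|w|^2},&&w\in\CC_1,\\
|\Theta_n(z)|^{-1}&\le Ce^{-A|z|^2},&&z\in\CC_2,\\
|\omega_n(z)|&\le Ce^{-A\Re z},&&\pi/4\le|\arg z|\le\pi/2.
\end{aligned}
\end{equation}
Taking a constant sequence, we get the same bounds for $\Theta$ and $\omega$ whenever $c$ is admissible.

\subsection{Vanishing lemma}

Case (ii) of the next lemma will be needed in Section~\ref{sec:outliers}.

\begin{lemma}\label{lemma:vanish}
Let $c$ be admissible, and let the row vector $\vr=(r_1,r_2)$ satisfy conditions (1), (2) and (4) of RH problem~\ref{rhp:Y}. Assume that either
\begin{itemize}
\item[(i)] $\vr(z)=O(1/z)$ as $z\to\infty$, or
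\item[(ii)] $\vr(z)=O(1)$ as $z\to\infty$, and $r_2(z_0)=r_1(-z_0)=0$ for some $z_0>0$.
\end{itemize}
Then $\vr\equiv0$.
\end{lemma}

\begin{proof}
The entry $r_1$ is analytic for $\pi/3<\arg z<5\pi/3$, and $r_2$ is analytic for $|\arg z|<2\pi/3$. By the jump relations, $r_1|_{\Omega_0}$ continues analytically to a function $g_1$ on $\{\Re z\ge0\}\setminus\{0\}$, and $r_2|_{\Omega_2}$ continues to a function $g_2$ on $\{\Re z\le0\}\setminus\{0\}$. Explicitly,
\[
g_1=r_1+e^{\pm\nu\pi i}\omega\,r_2,\qquad g_2=r_2+e^{\mp\nu\pi i}\omega^{-1}r_1,
\]
with the upper signs in $\Omega_1$ and the lower signs in $\Omega_3$. By \eqref{decay} and $\omega(z)^{-1}=\omega(-z)$, both functions obey the same bound at infinity as $\vr$. Near the origin, condition (4), \eqref{def:B} and \eqref{B:zero} give $g_j=O(|z|^\nu)$ and $r_j=O(|z|^{-|\nu|})$.

Let $W(z)=1$ in case (i) and $W(z)=(z_0^2-z^2)^{-1}$ in case (ii). The function
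\[
W(z)\,g_j(z)\,\overline{r_j(-\bar z)}
\]
is analytic in the right half plane for $j=1$ and in the left half plane for $j=2$. It is $O(z^{-2})$ at infinity and $O(|z|^{\nu-|\nu|})$ at the origin, where $\nu-|\nu|>-1$. So its integral over $i\er$ is zero. On $i\er$ we have $|\omega|=1$, and hence $g_1\overline{r_1}+g_2\overline{r_2}=|g_1|^2$. Adding the two integrals gives $\int_{i\er}W|g_1|^2|\mathrm dz|=0$. Since $W>0$ on $i\er$, we conclude that
\[
r_1=-e^{\nu\pi i}\omega\,r_2\qquad\text{in }\Omega_1.
\]

The function $\psi(\zeta)=r_1(e^{\pi i/3}(\zeta+i))$ is bounded and analytic for $\Im\zeta\ge0$. By the last identity and \eqref{decay}, it decays exponentially as $\zeta\to+\infty$. Thus $\int_\er\log|\psi(x)|(1+x^2)^{-1}\ud x=-\infty$. A bounded analytic function in a half plane with this property vanishes identically \cite[Ch.~III]{Koo}. So $\vr=0$ in $\Omega_1$, and by the jump relations everywhere.
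\end{proof}

\subsection{Continuity in the parameters}

\begin{proposition}\label{prop:cont}
Assume \eqref{conv}, and suppose that RH problem~\ref{rhp:Y} has a solution $Y_n$ for each $(c^{(n)},\sigma^{(n)})$. Then the numbers $m_n:=\sup_{|z|\ge1/8}\|Y_n(z)\|$ are bounded, the RH problem for $(c,\sigma)$ has a solution $Y$, and $Y_n\to Y$ pointwise in each $\Omega_k$.
\end{proposition}

\begin{proof}
We use the operator norm, so that $1\le m_n<\infty$. Below, $n$ is large and $C$ does not depend on $n$.

\emph{Step 1: local bounds.} In the sector of half-opening $\pi/12$ around $\Gamma_k$ the jump matrix $V_{k,n}$ is analytic, and $\|V_{k,n}(z)^{\pm1}-I\|\le Ce^{-|z|}$ by \eqref{decay}. Multiplication by these matrices continues $Y_n|_{\Omega_k}$ analytically to the sector $\widetilde\Omega_k$ obtained by widening $\Omega_k$ by $\pi/12$ on both sides. The continuation is bounded by $Cm_n$ for $|z|\ge1/8$. The maximum principle gives $\|E_n\|\le Cm_n$ for $|z|\le1/2$. Since $Y_n=E_nBD(-\theta_n)$, the continuation is $O(m_n)$ on every compact subset of $\widetilde\Omega_k$.

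\emph{Step 2: a bound at infinity.} We claim that
\begin{equation}\label{tail}
\|Y_n(z)-I\|\le Cm_n/|z|,\qquad |z|\ge1.
\end{equation}
By Cauchy's formula, with the circle oriented clockwise,
\[
Y_n(z)-I=\frac1{2\pi i}\oint_{|\zeta|=1/8}\frac{Y_n(\zeta)}{\zeta-z}\ud\zeta+\frac1{2\pi i}\sum_{k=1}^4\int_{\Gamma_k\cap\{|\zeta|>1/8\}}\frac{Y_{n,-}(\zeta)(V_{k,n}(\zeta)-I)}{\zeta-z}\ud\zeta.
\]
If $z$ makes an angle of at least $\pi/48$ with each ray, then $|\zeta-z|\ge|z|\sin(\pi/48)$ in all integrals, and \eqref{tail} follows. Otherwise we first rotate the nearest ray away from $z$ by $\pi/24$, using the continuation from Step~1. This does not change $Y_n(z)$, and the same estimate applies.

\emph{Step 3: compactness.} Suppose that $m_n\to\infty$ along a subsequence. By Step~1 and Montel's theorem we may assume that the continuations of $Y_n/m_n$ converge locally uniformly in each $\widetilde\Omega_k$, and that $E_n/m_n$ converges locally uniformly for $|z|<1/2$. The limit $Z$ of $Y_n/m_n$ satisfies conditions (1), (2) and (4) for $(c,\sigma)$, and $Z(z)=O(1/z)$ by \eqref{tail}. Lemma~\ref{lemma:vanish}(i) gives $Z\equiv0$. On the other hand, \eqref{tail} provides an $R$ such that $\|Y_n\|/m_n\le1/2$ for $|z|\ge R$ and large $n$. The supremum of $\|Y_n\|/m_n$ over $1/8\le|z|\le R$ is then $1$, and the convergence is uniform there. This is a contradiction.

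Hence $m_n$ is bounded. By the same compactness and \eqref{tail}, every subsequence of $(Y_n)$ has a further subsequence that converges to a solution for $(c,\sigma)$. Since this solution is unique, the whole sequence converges.
\end{proof}

\subsection{Existence for admissible parameters}\label{subsec:approx}

Uniqueness and the case of finite type were settled in Section~\ref{sec:finite}. Let $c$ be admissible. Take the numbers $c_1,\ldots,c_n$ together with $n$ copies of
\[
n^{-1/3}\Big(1-\sum_{j\le n}c_j^3\Big)^{1/3},
\]
arrange them in decreasing order and append zeros. The resulting sequences $c^{(n)}$ have $\gamma_n=0$ and converge to $c$ entrywise. For every $r$ we have $\sum_jc_j^{(n)}\ge\sum_j(c_j^{(n)})^2\ge\Lambda_n(r)$, and $\Lambda_n(r)\to\Lambda(r)$. So $\sum_jc_j^{(n)}\to\infty$, and $(c^{(n)},\sigma)$ is of finite type for large $n$. Propositions~\ref{prop:finite} and~\ref{prop:cont} now give a solution for $(c,\sigma)$.

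Finally let $c=0$, so that $\theta(z)=\sigma z-z^3/3$. With $\zeta=2^{-2/3}iz$ and $s=2^{2/3}\sigma$ we have $\theta=-i(\frac43\zeta^3+s\zeta)$. As a function of $\zeta$, the matrix $YD(\theta)$ behaves like $(I+O(1/\zeta))D(\theta)$ at infinity. On the rays $\arg\zeta=\pi/6,\,5\pi/6,\,-5\pi/6,\,-\pi/6$ it has the jumps $V_4,V_1,V_2,V_3$ with $\omega$ replaced by $1$. Near the origin it equals $EB$. So it is $O(|\zeta|^{-|\nu|})$, its first column is $O(|\zeta|^\nu)$ in the upper sector, and its second column is $O(|\zeta|^\nu)$ in the lower sector. These are the conditions that determine $\Psi_\nu(\zeta;s)$ in \cite[Sec.~2.1]{CKV}. This proves \eqref{Y:Psi} and Theorem~\ref{thm:exist}. \qed

\section{Proof of Theorem~\ref{thm:outliers}}\label{sec:outliers}

\subsection{Convergence}

By Theorem~\ref{thm:finite} we have $\what\Kn=\KK_{c^{(n)},\sigma^{(n)}}$. The range of allowed times exhausts $\er$, because $\sum_j(c_j^{(n)})^2\ge\Lambda_n(r)$ for all $r$. By Proposition~\ref{prop:cont}, the functions $H_n$ are uniformly bounded on $\CC_1\times\CC_2$ and converge pointwise to $H$. We also have $\Theta_n\to\Theta$ and the bounds \eqref{decay}, in which $A$ is arbitrary. Dominated convergence in \eqref{def:KK} shows that $v^{-\alpha}(\what\Kn-\KK_{c,\sigma})\to0$ uniformly for bounded arguments.

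Fix a finite set $\mathcal T$ of times and $R>0$. On $\mathcal T\times[0,R]$ we use the finite reference measure $v^\alpha\ud v$ at each time. The corresponding kernels $v^{-\alpha}\what\Kn$ are uniformly bounded and converge uniformly. By Hadamard's inequality the $k$-point correlation functions are bounded by $C^kk^{k/2}$. Hence the Fredholm series for the Laplace functionals converge, and the point processes converge in distribution to the determinantal process with kernel $\KK_{c,\sigma}$.

Every pair of finite type arises from a configuration, namely $a_j=c_j^{-2}$ and $b=(\sigma+\sum_jc_j)^2$. So the approximation in Section~\ref{subsec:approx} provides a sequence as in the theorem. This proves part (a).

\subsection{The density at the hard edge}

Put $N=-\tau/2>0$ and recall that $\eta=\cos(2\pi/5)$. By \eqref{def:KK},
\begin{equation}\label{rho:int}
\varrho(\tau)=\frac{\pi\II_\alpha(0)^2}{(2\pi i)^2}\int_{\CC_2}\frac{z^\nu e^{-Nz^2}}{\Theta(z)}\,U_N(z)\ud z,\qquad U_N(z)=\int_{\CC_1}w^\nu e^{Nw^2}\Theta(-w)H(w,z)\ud w.
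\end{equation}
On and to the right of $\CC_2$, the function $U_N$ is analytic and bounded by $Ce^{N/16}$. Move the circular arc of $\CC_2$ out to a large radius $R$ with $\Theta(R)\neq0$. The integral over the new contour is $O(e^{N/16-\eta R^2N})$, and we pick up residues at the finitely many zeros of $\Theta$ in $[1,R)$. If $c=0$ there are no zeros, and the first claim in (b) follows since $R$ is arbitrary.

Let $c_1>0$. To find the asymptotics of $U_N$, we deform the circular arc of $\CC_1$ into the segment $[-i/4,i/4]$ and the two arcs $|w|=1/4$, $3\pi/10\le|\arg w|\le\pi/2$. Off the segment we have $\Re w^2\le-\eta/16$, so that part is exponentially small. On the segment, condition (4) gives
\[
w^\nu\Theta(-w)\vy(w)=\big(\Theta(w)\Theta(-w)\big)^{1/2}E(w)\vk(w).
\]
We replace $w$ by $-w$ in the first term of \eqref{def:H} and use \eqref{symmetry} and \eqref{connection}. The contribution of the segment becomes
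\[
\int_{-i/4}^{i/4}e^{Nw^2}|w|^{2\nu}\big(\Theta(w)\Theta(-w)\big)^{1/2}\,\frac{\det(E(w)\ve(w),\vy(z))}{z-w}\ud w.
\]
The matrix $E(0)$ is invertible and commutes with $J$. Hence $E(0)\ve(0)=\lambda(1,1)^T$ with $\lambda\ne0$. Laplace's method now gives
\begin{equation}\label{U:limit}
\lim_{N\to\infty}N^{\alpha+1}U_N(z)=i\lambda\,\Gamma(\alpha+1)\,\frac{y_2(z)-y_1(z)}z.
\end{equation}
The convergence is locally uniform to the right of $\CC_2$, so the derivatives converge as well.

The limit has no zeros on the positive axis. Indeed, suppose that $y_1(z_0)=y_2(z_0)$ with $z_0>0$. The row vector $\vr=(1,-1)Y$ satisfies $\vr(-z)=-\vr(z)J$ by \eqref{symmetry}. Thus $r_2(z_0)=r_1(-z_0)=0$, and Lemma~\ref{lemma:vanish}(ii) gives $\vr\equiv0$. This contradicts $\vr(\infty)=(1,-1)$.

The function $\Theta$ has a zero of order $m$ at $1/c_1$. By \eqref{U:limit}, the residue of the integrand in \eqref{rho:int} at this point is asymptotic to a non-zero multiple of $N^{m-1}N^{-\alpha-1}e^{-N/c_1^2}$. The other residues are exponentially smaller, and so is the remaining integral if $R$ is large. This proves \eqref{rho:asy}. The constant is positive because $\varrho\ge0$.

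The function $\varrho$ is determined by the one-point function of the process. So for $c\ne0$ the process differs from every process with a kernel $\KK_{0,\sigma'}$. Since \eqref{lindeberg} means that $c_1^{(n)}\to0$, the last statement of the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The error bound}

The convergence statement is the case $c=0$ of Theorem~\ref{thm:outliers}(a). It remains to prove \eqref{main:bound}. Let $(c,\sigma)$ be of finite type with $|\sigma|\le A$ and $\eps\le\eps_0$. A superscript $0$ marks the objects that belong to $(0,\sigma)$.

If $\eps_0$ is small enough, then $Y$ and $Y^0$ are bounded for $|z|\ge1/8$, and \eqref{decay} holds for both sets of parameters with $A+4$ in place of $A$, all with constants that depend only on $A$ and $\alpha$. Indeed, otherwise there would be a sequence with $\eps\to0$ and convergent $\sigma$ along which the best constants tend to infinity. Such a sequence satisfies \eqref{conv} with limit $c=0$, so this would contradict Proposition~\ref{prop:cont} or \eqref{decay}. Since $\det Y^0=1$, the inverse of $Y^0$ is bounded too. We also take $\eps_0<1/A$, so that all times $|\tau|\le A$ are allowed in \eqref{scaling}.

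Lemma~\ref{lemma:est}(c) and the inequality $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$ give
\begin{align}
\|V_k(z)-V_k^0(z)\|&\le C\eps|z|^4e^{-|z|},&&z\in\Gamma_k,\label{diff:V}\\
\left|\frac{\Theta(-w)}{\Theta(z)}-\frac{\Theta^0(-w)}{\Theta^0(z)}\right|&\le C\eps\,e^{-(A+1)(|w|^2+|z|^2)},&&(w,z)\in\CC_1\times\CC_2.\label{diff:Theta}
\end{align}
Moreover $\theta-\theta^0=O(\eps)$ for $|z|=1/8$. Define
\[
R(z)=\begin{cases}Y(z)Y^0(z)^{-1},&|z|>1/8,\\
E(z)E^0(z)^{-1}=Y(z)D\big(\theta(z)-\theta^0(z)\big)Y^0(z)^{-1},&|z|<1/8.\end{cases}
\]
This matrix is bounded and tends to $I$ at infinity. It is analytic off the contour $\Sigma$ formed by the circle $|z|=1/8$ and the parts of the rays outside it. Hence
\[
R(z)=I+\frac1{2\pi i}\int_\Sigma\frac{R_+(\zeta)-R_-(\zeta)}{\zeta-z}\ud\zeta.
\]
On the circle, $R_+-R_-=O(\eps)$. On the rays, $R_+-R_-=Y_-(V_k-V_k^0)(Y^0_+)^{-1}$, which is estimated by \eqref{diff:V}. Since $\CC_1$ and $\CC_2$ are at a positive distance from $\Sigma$, we get $R=I+O(\eps)$ uniformly on them. Therefore $H-H^0=O(\eps)$ uniformly on $\CC_1\times\CC_2$.

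We insert this estimate, \eqref{decay} and \eqref{diff:Theta} in \eqref{def:KK}. For $|\tau_1|,|\tau_2|\le A$ and $u,v\le A$, the integrands for $(c,\sigma)$ and $(0,\sigma)$ differ by at most $C\eps e^{-|w|^2-|z|^2}$. Together with Theorem~\ref{thm:finite} this proves \eqref{main:bound}. \qed

\subsection{Proof of Corollary~\ref{cor:Delvaux}}

Multiplying the positions by $2n/T$ turns the model of \cite{Del} into ours, with $a_j=2n\mathsf a/T$ and $b=2n\mathsf b/T$. The kernel $K_n(x,y)$ of \cite{Del} is the kernel of the same biorthogonal ensemble, with the weights coming from the starting point attached to the first variable. Thus
\[
K_n(x,y)=\frac{2n}T\,\Kn\Big(t,\frac{2ny}T;\,t,\frac{2nx}T\Big).
\]
From \eqref{params} and $\mathsf a\mathsf b=1/4$ we find
\[
\ell^2=\frac T{2\mathsf an^{1/3}},\qquad c_1=\cdots=c_n=\eps=n^{-1/3},\qquad \sigma=-\frac{\mathsf L}T\to-\mathsf L=2s^*-(\tau^*)^2.
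\]
The time $t$ equals $t(\tau)$ for
\[
\tau=n^{1/3}\Big(1-\frac{2\mathsf a(1-t)}{Tt}\Big)\to2\mathsf K(\sqrt{\mathsf a}+\sqrt{\mathsf b})^2=-2\tau^*.
\]
The position $u/(\kappa^2n^{4/3})$ corresponds under \eqref{scaling} to $\lambda_nu$, where $\lambda_n=4\mathsf a/(\kappa Tt)^2\to1$. So by \eqref{def:Khat},
\[
\frac1{\kappa^2n^{4/3}}K_n\Big(\frac u{\kappa^2n^{4/3}},\frac v{\kappa^2n^{4/3}}\Big)=\lambda_n\,\frac{h(t,\lambda_nu)}{h(t,\lambda_nv)}\,\what\Kn(\tau,\lambda_nv;\tau,\lambda_nu).
\]
The quotient of the factors $h$ tends to $1$ because $\ell\to0$. By Theorem~\ref{thm:outliers}(a) and the continuity of the double integral in \eqref{def:KK}, the right-hand side converges along all $n$ to $\KK_{0,-\mathsf L}(-2\tau^*,v;-2\tau^*,u)$. Along even $n$ the limit is also given by \eqref{Delvaux}. Since every pair $(s^*,\tau^*)\in\er^2$ comes from some $(\mathsf K,\mathsf L)$, both statements follow. \qed

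\end{document}
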